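# Prescribed singular sets of weak solutions for semilinear elliptic equations with supercritical source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonnegative weak solutions of
$$(-\Delta)^\alpha u=g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c,$$
with zero boundary measure, where $0<\alpha\le1$ and $\Omega\subset\mathbb R^N$ is a bounded $C^2$ domain, $N\ge2$.

When $g$ is regularly varying with index below the Sobolev exponent, we determine all possible singular sets. If
$$\int_1^\infty g(t)\,t^{-1-\frac{N+\alpha}{N-\alpha}}dt<\infty,$$
every weak solution is bounded. If this integral diverges, every nonempty closed subset of $\partial\Omega$ is the singular set of a weak solution. A second integral decides in the same way whether every nonempty closed subset of $\bar\Omega$ occurs.

For $g(t)=t^p$ we also go beyond the Sobolev exponent. For every $p\ge\frac{N+\alpha}{N-\alpha}$ and in every domain, we construct a continuum of positive solutions with a prescribed, possibly fractal, singular set. All results include the classical Laplacian.

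## 1 Introduction

### 1.1 Motivation

Chen and Hajaiej [CH] formulated a boundary value problem for the fractional Laplacian in which a measure $\nu$ on $\partial\Omega$ acts through a normal derivative of order $\alpha$:
$$(-\Delta)^\alpha u\pm g(u)=k\,\frac{\partial^\alpha\nu}{\partial\vec n^\alpha}\ \text{ in }\bar\Omega,\qquad u=0\ \text{ in }\bar\Omega^c .$$
Their existence theory rests on the integral condition displayed in the abstract. For an absorption term they showed that the exponent $\frac{N+\alpha}{N-\alpha}$ cannot be improved, and this case was developed further by Nguyen and Véron [NV]. For a source term they obtained solutions with small data, as Bidaut-Véron and Vivier [BV] had done for the Laplacian. They did not treat sources which violate the integral condition.

For such sources, the first question is whether the boundary measure still accounts for the singularities of a solution. This question already arises for $\nu=0$, that is, for
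$$(-\Delta)^\alpha u=g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c. \tag{1.1}$$
*When does (1.1) have unbounded weak solutions, and on which sets can they be singular?*

Three exponents are involved:
$$p_1=\frac{N+\alpha}{N-\alpha},\qquad p_2=\frac{N}{N-2\alpha},\qquad p_3=\frac{N+2\alpha}{N-2\alpha},$$
with $p_2=p_3=\infty$ if $N=2\alpha$. We recall what is known for $g(t)=t^p$.

For $\alpha=1$, $p_1$ is the exponent of Brezis and Turner [BT]. Quittner and Souplet [QS] proved that weak solutions are bounded if $p<p_1$. Souplet [S1] gave counterexamples for $p>p_1$, for an equation with a suitably chosen bounded coefficient in front of $u^p$. For the pure power, the closest result to ours is due to del Pino, Musso and Pacard [DMP]. They constructed solutions singular at prescribed boundary points when $p$ equals or slightly exceeds $p_1$. They also treated $k$-dimensional submanifolds of $\partial\Omega$, for $p$ equal to or slightly above $\frac{N-k+1}{N-k-1}$, and countable unions of such points or submanifolds. The possible behaviours at an isolated boundary singularity were classified by Bidaut-Véron, Ponce and Véron [BPV].

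In the interior, again for $\alpha=1$, arbitrary closed singular sets were obtained by Pacard [P] for $p=p_2$. Chen and Lin [CL] obtained them for
$$p_2<p<\frac{N+2\sqrt{N-1}}{N-4+2\sqrt{N-1}},$$
where the radial singular solution is stable. Mazzeo and Pacard [MP] obtained finite sets for $p_2<p<p_3$. They also obtained $k$-dimensional submanifolds for $\frac{N-k}{N-k-2}<p<\frac{N-k+2}{N-k-2}$, which forces $p<5$. Fractional versions of these interior results are in [ACGW, ACDFGW].

These constructions start from a model singular profile and require control of the linearized operator around it, which restricts the exponent. We use two arguments that need neither.

### 1.2 Statement of our problem and main results

Let $0<\alpha\le1$ and $N\ge2$, and let $\Omega$ be a bounded $C^2$ domain. We write $\rho(x)=\operatorname{dist}(x,\partial\Omega)$ and denote by $\mathbb G$ the Green operator of $(-\Delta)^\alpha$ in $\Omega$.

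**Definition 1.1.** A *weak solution* of (1.1) is a function $u\ge0$ such that $u\in L^1(\Omega)$, $g(u)\in L^1(\Omega,\rho^\alpha dx)$ and $u=\mathbb G[g(u)]$. Its *singular set* $\Sigma(u)$ consists of the points of $\bar\Omega$ having no neighbourhood in which $u$ is bounded.

By the linear theory in [CV], this is the notion of [CH] with $\nu=0$. For $\alpha=1$ it is the usual notion of very weak solution. We always use the representative given by the Green potential, extended by zero.

A nonzero weak solution is positive in $\Omega$. Outside $\Sigma(u)$ it is continuous and vanishes on $\partial\Omega$. If $g$ is locally Hölder continuous, it is a classical solution in $\Omega\setminus\Sigma(u)$.

Our first result concerns continuous nondecreasing functions $g:[0,\infty)\to[0,\infty)$ such that, for some $p\in(1,p_3)$,
$$\lim_{t\to0^+}\frac{g(t)}t=0,\qquad \lim_{t\to\infty}\frac{g(\lambda t)}{g(t)}=\lambda^p\quad\forall\lambda>0. \tag{1.2}$$
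We put
$$I_i=\int_1^\infty g(t)\,t^{-1-p_i}\,dt,\qquad i=1,2,$$
with $I_2=0$ if $N=2\alpha$.

**Theorem 1.1.** *Assume (1.2), and let $F\subset\bar\Omega$ be a nonempty compact set. Problem (1.1) has a weak solution with $\Sigma(u)=F$ if and only if*
$$\big(F\subset\partial\Omega\ \text{ and }\ I_1=\infty\big)\qquad\text{or}\qquad I_2=\infty. \tag{1.3}$$
*In that case there are infinitely many such solutions, and their $L^1$ norms can be taken arbitrarily small.*

Thus the integral condition of [CH] is the exact borderline for boundedness. For $g(t)=t^p$ the theorem gives the following.

| Exponent | Nonempty compact sets that are singular sets |
|---|---|
| $1<p<p_1$ | none |
| $p_1\le p<p_2$ | exactly those contained in $\partial\Omega$ |
| $p_2\le p<p_3$ | all those contained in $\bar\Omega$ |

For instance, in a planar domain with $\alpha=1$, every nonempty closed subset of the boundary occurs for every $p\ge3$.

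Our second result places no upper bound on the exponent. Let $g(t)=t^p$ and put
$$\beta=\frac{2\alpha}{p-1},\qquad \rho_F(x)=\operatorname{dist}(x,F).$$
We consider nonempty compact sets $F$ of two types.

**(B)** $F\subset\partial\Omega$ and $p\ge p_1$. In this case we put $a=N-\alpha-\beta$.

**(I)** $F\subset\Omega$, $p\ge p_2$, and $F$ has Assouad dimension less than $N-2\alpha$. That is, there are $C$ and $\gamma<N-2\alpha$ such that, for all $z\in F$ and $0<r<R$, the set $F\cap B(z,R)$ is covered by $C(R/r)^\gamma$ balls of radius $r$. In this case we put $a=N-2\alpha-\beta$.

In both cases $a\ge0$. We denote Hausdorff measure by $\mathcal H^a$.

**Theorem 1.2.** *Let $g(t)=t^p$ and let $F$ be of type (B) or (I).*

*(i) Suppose that $\mathcal H^a(F\cap B)>0$ for every open ball $B$ which meets $F$. Then there are $t_0,C>0$ such that, for each $t\in(0,t_0]$, problem (1.1) has a weak solution with*
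$$\Sigma(u)=F,\qquad \int_\Omega u\,dx=t,\qquad u\le Ct\,\rho_F^{-\beta}.$$

*(ii) Suppose that the upper Minkowski dimension of $F$ is less than $a$. Then there is $c>0$ such that no positive weak solution satisfies $u\le c\,\rho_F^{-\beta}$.*

**Corollary 1.1.** *Let $g(t)=t^p$ with $p>1$. Problem (1.1) has an unbounded weak solution if and only if $p\ge p_1$.*

*For every $p\ge p_1$ there is a continuum of such solutions whose singular set is compact and of Lebesgue measure zero. If moreover $(1-\alpha)p\le1+\alpha$, which is always true for $\alpha=1$, they can be chosen classical in $\Omega$ and unbounded near every point of $\partial\Omega$.*

We add three comments.

(i) In a star-shaped domain there is no bounded positive solution for $p\ge p_3$, by the Pohozaev identity (see [RS2] for $\alpha<1$). Corollary 1.1 shows that this obstruction disappears for weak solutions, for every exponent. We know of no earlier construction of positive weak solutions in a ball for $\alpha=1$, $N\ge3$ and $p\ge5$.

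(ii) Theorem 1.1 comes from a degree argument in which the source is switched on near a point whenever the solution is too small there. Theorem 1.2 comes from writing $u$ as an integral of normalized Martin or Green kernels of the operator $(-\Delta)^\alpha-u^{p-1}$. Marcus [M] and Ancona and Marcus [AM] used such representations to analyse given solutions of absorption equations. Here we prescribe the representing measure in order to construct solutions.

(iii) For $p\ge p_3$ we do not decide which sets of dimension less than $a$ are singular sets. For $\alpha<1$ and $p>\frac{1+\alpha}{1-\alpha}$, our solutions have interior singularities only.

Section 2 collects the kernel estimates and proves the necessity of (1.3). The proof of Theorem 1.1 is completed in Section 3. Section 4 contains the proofs of Theorem 1.2 and Corollary 1.1.

## 2 Potentials of measures in $\bar\Omega$

We write $A\asymp B$ if $cB\le A\le CB$ with positive constants $c,C$. Integrals in $dx$ or $dy$ are taken within $\Omega$ unless stated otherwise, and $\|\cdot\|_1$ is the norm of $L^1(\Omega)$.

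Let $G$ be the Green kernel and $\phi=\mathbb G[1]$. Put
$$D=D(x,y)=\rho(x)+|x-y|,\qquad \Gamma(\tau)=\begin{cases}\tau^{2\alpha-N}&\text{if }N>2\alpha,\\ \log(e/\tau)&\text{if }N=2\alpha.\end{cases}$$
Note that $D(x,y)\asymp D(y,x)$. The two-sided estimates of [CS1] for $\alpha<1$ and of [Z, CZ] for $\alpha=1$ can be written as
$$G(x,y)\asymp\frac{\rho(x)^\alpha\rho(y)^\alpha}{D^N}\,\Gamma\Big(\frac{|x-y|}{D}\Big). \tag{2.1}$$
The constants do not change when $\Omega$ is dilated. Integration gives $\phi\asymp\rho^\alpha$.

The Martin boundary of $\Omega$ is $\partial\Omega$ (see [CS2] for $\alpha<1$). Hence the kernel
$$K(x,y)=G(x,y)/\phi(y)$$
extends continuously to $y\in\partial\Omega$, where it is the Martin kernel normalized by its integral. For $x\in\Omega$ and $y\in\bar\Omega$,
$$K(x,y)\asymp\frac{\phi(x)}{D^N}\,\Gamma\Big(\frac{|x-y|}{D}\Big)\le C|x-y|^{\alpha-N},\qquad \int K(x,y)\,dx=1. \tag{2.2}$$
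For fixed $x$, the middle expression is a nonincreasing function of $|x-y|$, and it changes by a bounded factor when $|x-y|$ is doubled. Therefore
$$K(x,y)\le CK(x,\xi)\qquad\text{if }|x-\xi|\le2|x-y|. \tag{2.3}$$

For a finite nonnegative measure $\lambda$ on $\bar\Omega$ we put
$$\mathbb K[\lambda](x)=\int K(x,y)\,d\lambda(y).$$
Then $\mathbb G[f]=\mathbb K[f\phi\,dx]$ and $\|\mathbb K[\lambda]\|_1=\lambda(\bar\Omega)$. The part of $\lambda$ carried by $\partial\Omega$ plays the role of the boundary measure.

By (2.2) and Vitali's theorem, $y\mapsto K(\cdot,y)$ is continuous from $\bar\Omega$ to $L^1(\Omega)$. Consequently
$$\lambda_j\rightharpoonup\lambda\ \text{ weakly on }\bar\Omega\quad\Longrightarrow\quad \mathbb K[\lambda_j]\to\mathbb K[\lambda]\ \text{ in }L^1(\Omega). \tag{2.4}$$

**Lemma 2.1.** *For all $y\in\bar\Omega$ and all Borel sets $E\subset\Omega$,*
$$\int_EK(x,y)\phi(x)\,dx\le C\Big(\int_E\phi\,dx\Big)^{1-1/q} \tag{2.5}$$
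*with $q=p_1$. For sets $E$ contained in a fixed ball $B\Subset\Omega$, this holds with $q=p_2$ if $N>2\alpha$, and with any $q\in(1,\infty)$ if $N=2\alpha$.*

**Proof.** Let $r=|x-y|$. Since $\Gamma(\tau)\le C\tau^{-N/p_1}$, (2.2) gives
$$K(x,y)\le C(r^ND^\alpha)^{-1/p_1}\le C\Big(\int_{B(y,r)}\phi\Big)^{-1/p_1}.$$
Hence $\int_{\{K(\cdot,y)>t\}}\phi\,dx\le Ct^{-p_1}$, and integration in $t$ yields (2.5). For $x\in B$ we have $D\asymp1$, so $K(x,y)\le C|x-y|^{-N/q}$ and the same argument applies. $\square$

The next result follows from a 3G inequality, in the spirit of [KV].

**Proposition 2.1.** *Assume that $g$ is continuous and nondecreasing, with at most polynomial growth, and let $u$ be a weak solution. If $I_1<\infty$, then $u\le C\phi$. If $I_2<\infty$, then $u$ is locally bounded in $\Omega$.*

**Proof.** For any $x,y,\xi\in\Omega$, one of $|x-y|$ and $|\xi-y|$ is at least $|x-\xi|/2$. So (2.3) gives
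$$G(x,y)G(y,\xi)\le CG(x,\xi)\,\phi(y)\big(K(y,x)+K(y,\xi)\big).$$
Let $V\ge0$. Multiplying by $V(y)g(u(\xi))$ and integrating, we get
$$\mathbb G[Vu]\le C\|V\|_*\,u,\qquad \|V\|_*:=\sup_\xi\int K(y,\xi)V(y)\phi(y)\,dy. \tag{2.6}$$

Suppose $I_1<\infty$. Integrating (2.5) against $g(u(y))\phi(y)\,dy$, with $E=\{u>t\}$, we find
$$\int_{\{u>t\}}\phi\,dx\le Ct^{-p_1}.$$
Take $V=u^{-1}g(u)1_{\{u>2^m\}}$. Applying (2.5) to the sets $\{2^k<u\le2^{k+1}\}$ gives
$$\|V\|_*\le C\sum_{k\ge m}g(2^{k+1})\,2^{-kp_1}\le C\int_{2^m}^\infty g(t)t^{-1-p_1}dt.$$
For large $m$, (2.6) yields $\mathbb G[Vu]\le u/2$. Thus $u\le u/2+g(2^m)\phi$, which proves the first assertion.

Suppose $I_2<\infty$, and fix a ball $B\Subset\Omega$. We repeat the argument with $V=u^{-1}g(u)1_{B\cap\{u>2^m\}}$ and $q=p_2$. If $N=2\alpha$, we take $q$ larger than the growth exponent of $g$. The result is
$$u\le2g(2^m)\phi+2\,\mathbb G[g(u)1_{\Omega\setminus B}],$$
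and the right-hand side is locally bounded in $B$. $\square$

Proposition 2.1 shows that (1.3) is necessary. The way (1.3) enters the existence proof is the following.

**Lemma 2.2.** *If (1.3) holds, then $\int g\big(cK(x,z)\big)\phi(x)\,dx=\infty$ for all $z\in F$ and $c>0$.*

**Proof.** Note that $I_2=\infty$ implies $I_1=\infty$. If $z\in\partial\Omega$, we integrate over an interior cone with vertex $z$. If $z\in\Omega$, we integrate over a small ball around $z$. By (2.2), the integral is bounded below by a multiple of
$$\int_0^{r_0}g(c'r^{\alpha-N})\,r^{N+\alpha-1}dr\qquad\text{or}\qquad\int_0^{r_0}g(c'r^{2\alpha-N})\,r^{N-1}dr,$$
respectively. After a change of variable, these are multiples of tails of $I_1$ and $I_2$. $\square$

## 3 Source below the Sobolev exponent

Throughout this section we assume (1.2).

### 3.1 Local bounds and compactness

We use the following Liouville theorem. It is proved in [GS1, GS2] for $\alpha=1$ and in [CLL, FW] for $\alpha<1$.

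**(L)** *Let $1<p<p_3$, and let $H$ be $\mathbb R^N$ or an open half-space. If $v\in C(\mathbb R^N)$ is bounded and nonnegative, vanishes outside $H$, and solves $(-\Delta)^\alpha v=v^p$ in $H$, then $v\equiv0$.*

The next lemma is proved by the rescaling method of [GS2, PQS]. See [S2] for regularly varying nonlinearities, and [DJXY] for the constant produced by the nonlocal tail.

**Lemma 3.1.** *For all $r>0$ and $\Lambda\ge0$ there is a constant $C$ with the following property. Suppose that $u=\mathbb G[g(u)+f]\in L^1(\Omega)$ with $f\ge0$, and that in a ball $B(x_0,2r)$ the function $u$ is bounded and $f\le\Lambda$. Then $u\le C$ in $B(x_0,r)$.*

**Proof.** Otherwise there are $u_j$, $f_j$ and centres $x_{0,j}$ such that $\sup_{B(x_{0,j},r)}u_j\to\infty$. Let $\theta=\frac{p-1}{4\alpha}$. Choose $x_j$ at which the function
$$u_j(x)^\theta\,(2r-|x-x_{0,j}|)$$
is at least half of its supremum over $B(x_{0,j},2r)$. Put $m_j=u_j(x_j)$ and $s_j=2r-|x_j-x_{0,j}|$. Then
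$$m_j^\theta s_j\to\infty,\qquad u_j\le4^{1/\theta}m_j\ \text{ in }B(x_j,s_j/2).$$

Let $\ell_j=(m_j/g(m_j))^{1/(2\alpha)}$. By (1.2), $\ell_j\le m_j^{-\theta}$ for large $j$, so $R_j:=s_j/(2\ell_j)\to\infty$. Set
$$v_j(y)=u_j(x_j+\ell_jy)/m_j,\qquad \Omega_j=(\Omega-x_j)/\ell_j.$$
Denote by $G_j$ and $\rho_j$ the Green kernel and the boundary distance of $\Omega_j$. Then $v_j(0)=1$, and $v_j$ is the Green potential in $\Omega_j$ of
$$q_j(y)=\frac{g(m_jv_j(y))+f_j(x_j+\ell_jy)}{g(m_j)}.$$
By (1.2) and monotonicity, $g(m_jv)/g(m_j)\to v^p$ uniformly for bounded $v\ge0$. Hence $v_j$ and $q_j$ are uniformly bounded in $B(0,R_j)$, and $q_j-v_j^p\to0$ uniformly there.

*Boundary decay.* We claim that
$$v_j(y)\le C\rho_j(y)^\alpha\qquad\text{for }y\in\Omega_j,\ |y|\le R_j-8. \tag{3.1}$$
We may assume $\rho_j(y)\le1$. Let $y'$ be the point on the inner normal through $y$ with $\rho_j(y')=2$. By (2.1),
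$$\int_{\Omega_j\cap B(y,8)}G_j(y,\xi)\,d\xi\le C\rho_j(y)^\alpha,\qquad G_j(y,\xi)\le C\rho_j(y)^\alpha G_j(y',\xi)\ \text{ if }|\xi-y|\ge8.$$
Hence $v_j(y)\le C\rho_j(y)^\alpha(1+v_j(y'))$, which gives (3.1).

In particular $\rho_j(0)\ge c>0$. Along a subsequence, $\Omega_j$ converges to a set $H\ni0$ which is $\mathbb R^N$ or a half-space.

*Passage to the limit.* In $\Omega_j\cap B(0,R_j)$, the function $w_j=v_j1_{B(0,R_j)}$ solves
$$(-\Delta)^\alpha w_j=q_j+b_j.$$
Here $b_j=0$ if $\alpha=1$. If $\alpha<1$, then
$$b_j(y)=c_{N,\alpha}\int_{|\xi|>R_j}v_j(\xi)\,|y-\xi|^{-N-2\alpha}d\xi.$$
The function $v_j$ is $\alpha$-superharmonic in $B(0,c)$. The mean value inequality with the Poisson kernel of this ball gives $b_j(0)\le Cv_j(0)=C$. So, along a subsequence, $b_j$ converges locally uniformly to a constant $b\ge0$.

By interior Hölder estimates (see [RS1] for $\alpha<1$) and (3.1), a subsequence of $w_j$ converges locally uniformly to a bounded function $v\in C(\mathbb R^N)$. It satisfies
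$$v\ge0,\qquad v(0)=1,\qquad v=0\ \text{ outside }H,\qquad (-\Delta)^\alpha v=v^p+b\ \text{ in }H.$$
The comparison principle gives $v\ge cbR^{2\alpha}$ at the centre of any ball of radius $R$ in $H$. Hence $b=0$, and we have contradicted (L). $\square$

We equip the set of weak solutions, including $0$, with the metric
$$\mathbf d(u,v)=\int|g(u)-g(v)|\,\phi\,dx.$$
We have $\|u-v\|_1\le\mathbf d(u,v)$ and $\|u\|_1=\mathbf d(u,0)$. It follows that this metric space is complete.

**Lemma 3.2.** *Assume (1.3), and let $Z\subset F$ be finite or empty. Let $u_j=\mathbb G[g(u_j)+f_j]$, with $f_j\ge0$ and $\sup_j\|u_j\|_1<\infty$. Suppose that, outside any given neighbourhood of $Z$, $u_j$ is bounded and $f_j=0$ for all large $j$.*

*Then there are a subsequence and a weak solution $u$ such that $\Sigma(u)\subset Z$ and*
$$\|u_j-u\|_1+\int|g(u_j)-g(u)|\phi\,dx+\int f_j\phi\,dx\to0.$$

**Proof.** The measures $\lambda_j=(g(u_j)+f_j)\phi\,dx$ have mass $\|u_j\|_1$. Along a subsequence, $\lambda_j\rightharpoonup\lambda$ on $\bar\Omega$. By (2.4), we may assume that $u_j\to u:=\mathbb K[\lambda]$ in $L^1(\Omega)$ and almost everywhere.

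By Lemma 3.1, the $u_j$ are eventually uniformly bounded on each compact subset of $\bar\Omega\setminus Z$. Hence $\Sigma(u)\subset Z$ and
$$\lambda=g(u)\phi\,dx+\sum_{z\in Z}c_z\delta_z,\qquad c_z\ge0.$$
If some $c_z>0$, then $u\ge c_zK(\cdot,z)$, and Lemma 2.2 contradicts the finiteness of $\lambda$. So all $c_z$ vanish and $u$ is a weak solution.

Finally, the total masses converge:
$$\int(g(u_j)+f_j)\phi\,dx\to\int g(u)\phi\,dx.$$
The lemmas of Fatou and Scheffé give the remaining assertions. $\square$

### 3.2 Construction of the solutions

**Proof of Theorem 1.1.** It remains to prove that (1.3) is sufficient.

*Step 1. There is $T_0>0$ such that $0$ is the only bounded weak solution with $\|u\|_1\le T_0$.*

Otherwise there are bounded weak solutions $u_j\ne0$ with $\|u_j\|_1\to0$. By Lemma 3.1 they are uniformly bounded. Hence $g(u_j)\to0$ in every $L^q(\Omega)$ with $q<\infty$, and $\|u_j\|_\infty\to0$ by (2.2). But
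$$\|u_j\|_\infty\le\|\phi\|_\infty\,g(\|u_j\|_\infty),$$
which contradicts $g(t)=o(t)$.

Fix $T\in(0,T_0]$. Let $(z_i)_{i\ge1}$ list a countable dense subset of $F$, each point infinitely often. Put
$$\Phi_i(u)=\int_{B(z_i,1/i)}(u-i)_+\,dx.$$
These functionals are continuous on $L^1(\Omega)$.

Given positive numbers $t_1,\dots,t_n$, let $\mathcal C_n$ be the set of weak solutions $u$ such that
$$\|u\|_1\le T,\qquad \Sigma(u)\subset\{z_i:\ i\le n,\ \Phi_i(u)\le t_i\}.$$
Then $\mathcal C_{n-1}\subset\mathcal C_n$, and $\mathcal C_0=\{0\}$ by Step 1.

Each $\mathcal C_n$ is compact for $\mathbf d$. Indeed, any sequence $(u_j)$ in $\mathcal C_n$ has a subsequence along which the set $J=\{i\le n:\Phi_i(u_j)\le t_i\}$ is constant. Lemma 3.2 then applies with $Z=\{z_i:i\in J\}$.

*Step 2. The numbers $t_n>0$ can be chosen successively so that*
$$\mathbf d(u,\mathcal C_{n-1})\le2^{-n-1}T\qquad\forall u\in\mathcal C_n. \tag{3.2}$$

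Suppose that $t_1,\dots,t_{n-1}$ have been chosen and that no $t_n$ works. For $t_n=1/j$, take an element $u_j$ of the corresponding set $\mathcal C_n$ which violates (3.2). As above, we may assume that the set $J$ does not depend on $j$. By Lemma 3.2 we may also assume that $u_j\to u$ for $\mathbf d$, where $\|u\|_1\le T$ and
$$\Sigma(u)\subset\{z_i:i\in J\},\qquad \Phi_i(u)\le t_i\ \text{ for }i\in J,\ i<n.$$
If $n\in J$, then $\Phi_n(u)=0$. In that case $u\le n$ near $z_n$, so $z_n\notin\Sigma(u)$. In all cases $u\in\mathcal C_{n-1}$, a contradiction.

From (3.2) and the compactness of each $\mathcal C_n$, we conclude that
$$\bigcup_n\mathcal C_n\ \text{ is totally bounded, and each of its elements satisfies }\|u\|_1\le T/2. \tag{3.3}$$

*Step 3. For each $n$ there is $u_n\in\mathcal C_n$ with $\Phi_i(u_n)\ge t_i$ for all $i\le n$.*

For $\varepsilon>0$, choose bounded functions $f_{i,\varepsilon}\ge0$ supported in $\Omega\cap B(z_i,\varepsilon)$, with $\int f_{i,\varepsilon}\phi\,dx=1$. For $\tau\in[0,1]$ define
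$$\mathcal F_{\varepsilon,\tau}(u)=\mathbb G\Big[g(u_+)+\sum_{i=1}^n\big(\tau t_i-\Phi_i(u)\big)_+f_{i,\varepsilon}\Big].$$
This is a compact homotopy on $C(\bar\Omega)$. Its fixed points are nonnegative. By Lemma 3.1 they satisfy $\|u\|_\infty<A_\varepsilon$, for a constant $A_\varepsilon$ independent of $\tau$.

We first study the fixed points as $\varepsilon\to0$. Let $\varepsilon_j\to0$ and $\tau_j\to\tau$, and let $v_j$ be a fixed point of $\mathcal F_{\varepsilon_j,\tau_j}$ with $\|v_j\|_1\le T$. Along a subsequence, the set $J=\{i\le n:\Phi_i(v_j)<\tau_jt_i\}$ is constant. Lemma 3.2, with $Z=\{z_i:i\in J\}$, gives an $L^1$ limit $v$ which is a weak solution with $\Sigma(v)\subset Z$. Since $\Phi_i(v)\le t_i$ for $i\in J$, we have $v\in\mathcal C_n$. The lemma also gives $(\tau_jt_i-\Phi_i(v_j))_+\to0$ for each $i\le n$. Thus
$$v\in\mathcal C_n,\qquad \Phi_i(v)\ge\tau t_i\quad(1\le i\le n). \tag{3.4}$$

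By (3.3) and (3.4), if $\varepsilon$ is small, no $\mathcal F_{\varepsilon,\tau}$ has a fixed point with $\|u\|_1=T$. So there is no fixed point on the boundary of the bounded open set
$$\mathcal O=\{u\in C(\bar\Omega):\ \|u\|_1<T,\ \|u\|_\infty<A_\varepsilon\}.$$
By Step 1, the only fixed point of $\mathcal F_{\varepsilon,0}$ in $\mathcal O$ is $0$. Its index is $1$, because $\|\mathcal F_{\varepsilon,0}(u)\|_\infty=o(\|u\|_\infty)$ as $u\to0$. By homotopy invariance of the Leray–Schauder degree, $\mathcal F_{\varepsilon,1}$ has a fixed point in $\mathcal O$. Letting $\varepsilon\to0$ and using (3.4) with $\tau=1$, we obtain $u_n$.

*Step 4. Conclusion.*

By (3.3), a subsequence of $(u_n)$ converges for $\mathbf d$ to a weak solution $u$ with $\|u\|_1\le T/2$. Since $\Sigma(u_n)\subset F$, Lemma 3.1 bounds the $u_n$ uniformly on compact subsets of $\bar\Omega\setminus F$. Hence $\Sigma(u)\subset F$.

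On the other hand, $\Phi_i(u)\ge t_i>0$ for every $i$. So $u>i$ on a subset of $B(z_i,1/i)$ of positive measure. Each point of the dense set appears infinitely often in $(z_i)$, and therefore belongs to $\Sigma(u)$. Since $\Sigma(u)$ is closed, $\Sigma(u)=F$.

Letting $T\to0$ gives infinitely many solutions, with arbitrarily small norms. $\square$

## 4 Power source with arbitrary exponent

In this section $g(t)=t^p$ and $F$ is of type (B) or (I). To treat both types at once, we put
$$(n,\sigma)=(N,\alpha)\ \text{ for type (B)},\qquad (n,\sigma)=(N-2\alpha,0)\ \text{ for type (I)}.$$
Then
$$n=N-2\alpha+2\sigma,\qquad a=n-\sigma-\beta,\qquad \phi\le C\rho_F^{\sigma}.$$
Fix $\kappa$ with $0<\kappa<\min\{1,\beta\}$. For type (I) we also require $\kappa<N-2\alpha-\gamma$. In both cases $\kappa<n$. Set
$$\Psi=\phi\,\rho_F^{-\kappa}.$$
Constants may now depend on $F$ and $\kappa$.

### 4.1 Normalized kernels of Schrödinger operators

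**Lemma 4.1.** *Let $z\in F$, $x\in\Omega$ and $y\in\bar\Omega$. Then*
$$K(x,y)\ge c\,\phi(x)\,(|x-z|+|y-z|)^{-n}, \tag{4.1}$$
$$K(x,y)\le C\phi(x)\,(|x-z|+|y-z|)^{-n}\qquad\text{if }|x-y|\ge\tfrac12|x-z|, \tag{4.2}$$
$$\int_{B(z,r)}\rho_F^{-2\alpha}\,\Psi\,\phi\,dy\le Cr^{n-\kappa}\qquad\forall r>0, \tag{4.3}$$
$$\mathbb G[\rho_F^{-2\alpha}\Psi]\le C\Psi\qquad\text{in }\Omega\setminus F. \tag{4.4}$$

**Proof.** We use (2.2). For type (B), $D\le2(|x-z|+|y-z|)$ and $\Gamma\ge1$. For type (I),
$$K(x,y)\asymp\phi(x)D^{-2\alpha}|x-y|^{-n}$$
and $D\le C$. This proves (4.1).

If $|x-y|\ge|x-z|/2$, then $|x-y|\asymp|x-z|+|y-z|$. Moreover, $D\asymp|x-y|$ for type (B), and $D\ge\rho(z)/2\ge c$ for type (I). This proves (4.2).

For type (B), the integrand in (4.3) is at most $C\rho^{-\kappa}$, and $\kappa<1$. For type (I) it is at most $C\rho_F^{-2\alpha-\kappa}$, and the covering condition gives
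$$\big|\{y\in B(z,r):\rho_F(y)<s\}\big|\le Cr^\gamma s^{N-\gamma}\qquad(0<s\le r).$$
Summing over dyadic values of $s$ proves (4.3).

For (4.4), let $r=\rho_F(x)=|x-z|$ with $z\in F$. By (4.2) and (4.3), the complement of $B(x,r/2)$ contributes at most
$$C\phi(x)\sum_{i\ge0}(2^ir)^{-\kappa}\le C\Psi(x).$$
In $B(x,r/2)$ we have $\rho_F\asymp r$, and by (2.1)
$$G(x,y)\phi(y)\le C\phi(x)D^{2\alpha-N}\Gamma(|x-y|/D).$$
The integral of the right-hand side over this ball is at most $C\phi(x)r^{2\alpha}$. When $N=2\alpha$, we use here that $F$ is of type (B), so that $D\le2r$. Hence the ball also contributes at most $C\Psi(x)$. $\square$

Let $\varepsilon_0>0$ be small; it will be fixed in Lemma 4.2. We call a measurable function $V$ *admissible* if it vanishes in a neighbourhood of $F$ and
$$0\le V\le\varepsilon_0\rho_F^{-2\alpha}.$$
By (4.4), we may assume that $\mathbb G[\varepsilon_0\rho_F^{-2\alpha}\Psi]\le\Psi/2$.

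Let $V$ be admissible and $z\in F$. On the support of $V$, (4.2) gives $K(\cdot,z)\le C_V\Psi$. Hence, writing $T_Vw=\mathbb G[Vw]$, the series
$$\hat h_z=\sum_{m\ge0}T_V^m\,K(\cdot,z)$$
converges, and $K(\cdot,z)\le\hat h_z\le K(\cdot,z)+C_V\Psi$. Since $\Psi\in L^1(\Omega)$, we can define
$$h_z=h_z^V=\hat h_z/\|\hat h_z\|_1.$$
Then
$$h_z=\mathbb K[\lambda_z],\qquad \lambda_z=c_z\delta_z+Vh_z\phi\,dx,\qquad c_z=\|\hat h_z\|_1^{-1}, \tag{4.5}$$
and $\lambda_z$ is a probability measure.

The constant $c_z$ may be arbitrarily small. The main point is that the normalized kernel $h_z$ still obeys bounds which are independent of $V$.

**Lemma 4.2.** *If $\varepsilon_0$ is small enough, then for every admissible $V$, every $z\in F$ and every $x\in\Omega\setminus F$,*
$$c\,\phi(x)\,|x-z|^{\kappa-n}\le h_z(x)\le C\,\Psi(x)\,|x-z|^{\kappa-n}, \tag{4.6}$$
*with constants independent of $V$ and $z$.*

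**Proof.** Put
$$H(r)=\int\Big(1+\frac{|y-z|}r\Big)^{-n}d\lambda_z(y),\qquad r>0.$$
Then $c_z\le H\le1$, $H$ is nondecreasing, and $r^{-n}H(r)$ is nonincreasing. With $r=|x-z|$, (4.1) and (4.2) give
$$c\,\phi(x)r^{-n}H(r)\le h_z(x)\le C\phi(x)r^{-n}H(r)+\int_{B(x,r/2)}G(x,y)V(y)h_z(y)\,dy. \tag{4.7}$$

*Upper bound.* Let
$$A=\sup_{x\in\Omega\setminus F}\frac{h_z(x)}{\Psi(x)\,|x-z|^{\kappa-n}H(|x-z|)}.$$
This number is finite, because $\hat h_z\le K(\cdot,z)+C_V\Psi$, $H\ge c_z$ and $\rho_F(x)\le|x-z|$.

For $y\in B(x,r/2)$ we have $|y-z|\asymp r$ and $H(|y-z|)\le CH(r)$. So (4.7) and (4.4) give
$$A\le C+C\varepsilon_0A.$$
If $\varepsilon_0$ is small, then $A\le2C$. Since $H\le1$, the upper bound in (4.6) follows.

*Lower bound.* The bound on $A$ and (4.3) imply that
$$\lambda_z\big(\{s/2<|y-z|\le s\}\big)\le C\varepsilon_0H(s)\qquad\forall s>0.$$
We differentiate $H$. The atom at $z$ does not contribute, so
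$$rH'(r)\le C\varepsilon_0\sum_{i\in\mathbb Z}\min\{2^i,2^{-ni}\}\,H(2^ir). \tag{4.8}$$

We claim that $f(r)=r^{-\kappa}H(r)$ is nonincreasing. Suppose that $f(r_1)<f(r_2)$ for some $r_1<r_2$. Since $f(r)\to0$ as $r\to\infty$, $f$ attains its maximum over $[r_1,\infty)$ at some $r>r_1$. At this point,
$$rH'(r)=\kappa H(r),\qquad H(2^ir)\le2^{\kappa i}H(r)\ \ (i\ge0),\qquad H(2^ir)\le H(r)\ \ (i<0).$$
Since $\kappa<n$, (4.8) gives $\kappa\le C\varepsilon_0$. This is false if $\varepsilon_0$ is small, and the claim follows.

For $R=\operatorname{diam}\Omega$ we have $H(R)\ge2^{-n}$. Hence $H(r)\ge2^{-n}(r/R)^\kappa$ for $r\le R$. The first inequality in (4.7) now gives the lower bound in (4.6). $\square$

### 4.2 Solutions with a prescribed thick singular set

**Lemma 4.3.** *Under the hypothesis of Theorem 1.2 (i), there is a probability measure $\nu$ with support $F$ such that*
$$\nu(B(x,r))\le Cr^a\quad\forall x\in\mathbb R^N,\ r>0,\qquad\quad \limsup_{r\to0}\frac{\nu(B(z,r))}{r^a}>0\quad\text{for }\nu\text{-a.e. }z. \tag{4.9}$$

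**Proof.** Let $B_j$ be the balls with rational centre and radius which meet $F$. By [F, Corollary 4.12], there are compact sets $E_j\subset F\cap B_j$ such that
$$0<\mathcal H^a(E_j)<\infty,\qquad \mathcal H^a(E_j\cap B(x,r))\le C_jr^a\quad\forall x,\ r.$$
By [F, Proposition 5.1], the upper $a$-density of $E_j$ is positive at $\mathcal H^a$-almost every point of $E_j$. If $a=0$, we simply take each $E_j$ to be a point.

Now let $\nu=\sum_jw_j\,\mathcal H^a|_{E_j}$, with positive weights such that $\sum_jw_jC_j<\infty$ and $\nu(F)=1$. $\square$

For $z\in F$ and small $r>0$, let
$$W_r(z)=B\big(z+\tfrac r2\vec n,\tfrac r8\big),$$
where $\vec n$ is the inner unit normal at $z$ for type (B), and any unit vector for type (I). Then
$$W_r(z)\subset\{x\in\Omega:\ r/4<|x-z|<r\},\qquad \phi\ge cr^\sigma\ \text{ in }W_r(z). \tag{4.10}$$

**Proof of Theorem 1.2 (i).** Let $\nu$ be given by Lemma 4.3. Since $\kappa-n+a=\kappa-\sigma-\beta<0$, (4.9) gives
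$$\int|x-z|^{\kappa-n}d\nu(z)\le C\rho_F(x)^{\kappa-\sigma-\beta}.$$
By Lemma 4.2, for every admissible $V$,
$$c\,\phi(x)\int|x-z|^{\kappa-n}d\nu(z)\le\int h_z^V(x)\,d\nu(z)\le C_1\rho_F(x)^{-\beta}. \tag{4.11}$$
Choose $t_0$ so that $(C_1t_0)^{p-1}=\varepsilon_0$, and fix $t\in(0,t_0]$.

*Step 1. Truncated problems.*

Let $\chi_j=1_{\{\rho_F>1/j\}}$, and consider the closed convex set
$$\mathcal U=\{u\in L^1(\Omega):\ 0\le u\le C_1t\,\rho_F^{-\beta}\}.$$
For $u\in\mathcal U$, the potential $V=\chi_ju^{p-1}$ is admissible, because $\beta(p-1)=2\alpha$. Define
$$\mathcal T_ju=t\int h_z^V\,d\nu(z).$$
By (4.11), $\mathcal T_j$ maps $\mathcal U$ into itself. By (4.5), each $\mathcal T_ju$ is the potential of a measure of mass $t$. So the range of $\mathcal T_j$ is relatively compact in $L^1(\Omega)$, by (2.4).

The map $\mathcal T_j$ is also continuous. Indeed, a sequence converging in $\mathcal U$ has a subsequence along which the potentials $V$ converge almost everywhere. The series defining $\hat h_z$ is dominated term by term by the series for the potential $\varepsilon_0\chi_j\rho_F^{-2\alpha}$, so dominated convergence applies.

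Schauder's theorem gives a fixed point $u_j$. Let $h_z^j$ and $\lambda_z^j$ correspond to $V_j=\chi_ju_j^{p-1}$, and put
$$\lambda^j=t\int\lambda_z^j\,d\nu(z).$$
Then $u_j=\mathbb K[\lambda^j]$. The measure $\lambda^j$ has mass $t$, and it is the sum of $\chi_ju_j^p\phi\,dx$ and a measure carried by $F$.

*Step 2. The limit.*

Along a subsequence, $\lambda^j\rightharpoonup\lambda$, and $u_j\to u=\mathbb K[\lambda]$ in $L^1(\Omega)$ and almost everywhere. Thus $\|u\|_1=t$ and $u\le C_1t\rho_F^{-\beta}$. We claim that
$$\lambda=u^p\phi\,dx+\mu,\qquad 0\le\mu\le t\nu. \tag{4.12}$$
Fatou's lemma gives $\lambda\ge u^p\phi\,dx$.

For the other bound, fix $\eta>0$ and a nonnegative function $\zeta\in C(\bar\Omega)$. Split each $\lambda_z^j$ into its parts inside and outside $B(z,\eta)$. The inner parts contribute at most
$$t\int\sup_{\bar\Omega\cap B(z,\eta)}\zeta\ d\nu(z)$$
to $\int\zeta\,d\lambda^j$. By (4.6), the outer parts add up to a measure with density at most
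$$\min\big\{u_j^p\phi,\ C_\eta\,\rho_F^{-2\alpha}\Psi\phi\big\}.$$
The second function in this minimum is integrable by (4.3). Dominated convergence therefore gives
$$\int\zeta\,d\lambda\le\int\zeta u^p\phi\,dx+t\int\sup_{\bar\Omega\cap B(z,\eta)}\zeta\ d\nu(z).$$
Letting $\eta\to0$ proves (4.12).

*Step 3. The measure $\mu$ vanishes.*

Since $u\ge\mathbb K[\mu]$,
$$\int\Big(\int K(x,z)\,u(x)^{p-1}\phi(x)\,dx\Big)d\mu(z)\le\int u^p\phi\,dx\le t. \tag{4.13}$$
By (4.12), (4.9) and the Besicovitch differentiation theorem, for $\mu$-almost every $z$ there are $b_z>0$ and $r_i\to0$ such that
$$\mu(B(z,r_i))\ge b_zr_i^a.$$
We may assume $r_{i+1}<r_i/4$, so that the balls $W_{r_i}(z)$ are disjoint. In $W_{r_i}(z)$, (4.1) and (4.10) give
$$u\ge c\,r_i^{\sigma-n}\mu(B(z,r_i))\ge c\,b_zr_i^{-\beta},\qquad K(\cdot,z)\,\phi\ge c\,r_i^{2\sigma-n}=c\,r_i^{2\alpha-N}.$$
Each of these balls therefore contributes at least $c\,b_z^{p-1}$ to the inner integral in (4.13). That integral is thus infinite for $\mu$-almost every $z$, which forces $\mu=0$.

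Hence $u=\mathbb G[u^p]$, and $u$ is a weak solution.

*Step 4. The singular set.*

The bound $u\le C_1t\rho_F^{-\beta}$ gives $\Sigma(u)\subset F$.

Conversely, the lower bound in (4.11) passes to the limit. Let $z$ be a point at which the upper density in (4.9) is positive. Along a sequence $r\to0$, we have in $W_r(z)$
$$u\ge ct\,r^{\sigma+\kappa-n}\,\nu(B(z,r))\ge c(z)\,t\,r^{\kappa-\beta}.$$
Since $\kappa<\beta$, the right-hand side tends to infinity, so $z\in\Sigma(u)$. Such points are dense in $F$, and therefore $\Sigma(u)=F$. $\square$

**Proof of Theorem 1.2 (ii).** Choose $\kappa$ so small that, in addition, the upper Minkowski dimension of $F$ is less than $a-\kappa$. Then $\rho_F^{a-N-\kappa}\in L^1(\Omega)$.

Let $u\le c\rho_F^{-\beta}$ be a weak solution, and put $V=u^{p-1}$. If $c$ is small, (4.4) gives $\mathbb G[V\Psi]\le\Psi/2$. Moreover,
$$u^p\Psi\le C\rho_F^{-\beta-2\alpha+\sigma-\kappa}=C\rho_F^{a-N-\kappa}\in L^1(\Omega).$$
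By the symmetry of $G$,
$$\int u^p\Psi\,dx=\int V\Psi\,\mathbb G[u^p]\,dx=\int u^p\,\mathbb G[V\Psi]\,dx\le\frac12\int u^p\Psi\,dx.$$
Hence $u=0$. $\square$

**Proof of Corollary 1.1.** If $p<p_1$, all weak solutions are bounded by Proposition 2.1.

If $p\ge p_1$ and $(1-\alpha)p\le1+\alpha$, then $0\le N-\alpha-\beta\le N-1$. So Theorem 1.2 (i) applies with $F=\partial\Omega$.

If $(1-\alpha)p>1+\alpha$, then $\beta<1-\alpha$. Hence $a=N-2\alpha-\beta$ lies in $(0,N-2\alpha)$. Take a self-similar Cantor set $F\subset\Omega$ of dimension $a$. It is Ahlfors $a$-regular, so it is of type (I) with $\gamma=a$ and satisfies the hypothesis of Theorem 1.2 (i).

In both cases, different values of $t\in(0,t_0]$ give different solutions. $\square$

## References

[ACDFGW] W. Ao, H. Chan, A. DelaTorre, M. Fontelos, M. González, J. Wei, On higher-dimensional singularities for the fractional Yamabe problem: a nonlocal Mazzeo–Pacard program, *Duke Math. J.* 168 (2019).

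[ACGW] W. Ao, H. Chan, M. González, J. Wei, Existence of positive weak solutions for fractional Lane–Emden equations with prescribed singular sets, *Calc. Var. PDE* 57 (2018).

[AM] A. Ancona, M. Marcus, Positive solutions of a class of semilinear equations with absorption and Schrödinger equations, arXiv:1309.2810.

[BPV] M.-F. Bidaut-Véron, A. Ponce, L. Véron, Isolated boundary singularities of semilinear elliptic equations, *Calc. Var. PDE* 40 (2011).

[BV] M.-F. Bidaut-Véron, L. Vivier, An elliptic semilinear equation with source term involving boundary measures: the subcritical case, *Rev. Mat. Iberoamericana* 16 (2000).

[BT] H. Brezis, R. Turner, On a class of superlinear elliptic problems, *Comm. PDE* 2 (1977).

[CH] H. Chen, H. Hajaiej, Existence, non-existence, uniqueness of solutions for semilinear elliptic equations involving measures concentrated on boundary, arXiv:1410.2672.

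[CL] C.-C. Chen, C.-S. Lin, Existence of positive weak solutions with a prescribed singular set of semilinear elliptic equations, *J. Geom. Anal.* 9 (1999).

[CLL] W. Chen, C. Li, Y. Li, A direct method of moving planes for the fractional Laplacian, *Adv. Math.* 308 (2017).

[CS1] Z.-Q. Chen, R. Song, Estimates on Green functions and Poisson kernels for symmetric stable processes, *Math. Ann.* 312 (1998).

[CS2] Z.-Q. Chen, R. Song, Martin boundary and integral representation for harmonic functions of symmetric stable processes, *J. Funct. Anal.* 159 (1998).

[CV] H. Chen, L. Véron, Semilinear fractional elliptic equations involving measures, *J. Differential Equations* 257 (2014).

[CZ] K. L. Chung, Z. Zhao, *From Brownian Motion to Schrödinger's Equation*, Springer, 1995.

[DJXY] X. Du, T. Jin, J. Xiong, H. Yang, Blow up limits of the fractional Laplacian and their applications to the fractional Nirenberg problem, *Proc. Amer. Math. Soc.* 151 (2023).

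[DMP] M. del Pino, M. Musso, F. Pacard, Boundary singularities for weak solutions of semilinear elliptic problems, *J. Funct. Anal.* 253 (2007).

[F] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, Wiley, 1990.

[FW] M. M. Fall, T. Weth, Monotonicity and nonexistence results for some fractional elliptic problems in the half-space, *Commun. Contemp. Math.* 18 (2016).

[GS1] B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, *Comm. Pure Appl. Math.* 34 (1981).

[GS2] B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, *Comm. PDE* 6 (1981).

[KV] N. Kalton, I. Verbitsky, Nonlinear equations and weighted norm inequalities, *Trans. Amer. Math. Soc.* 351 (1999).

[M] M. Marcus, Complete classification of the positive solutions of $-\Delta u+u^q=0$, *J. Anal. Math.* 117 (2012).

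[MP] R. Mazzeo, F. Pacard, A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis, *J. Differential Geom.* 44 (1996).

[NV] P.-T. Nguyen, L. Véron, Boundary singularities of solutions to semilinear fractional equations, *Adv. Nonlinear Stud.* 18 (2018).

[P] F. Pacard, Existence and convergence of positive weak solutions of $-\Delta u=u^{n/(n-2)}$ in bounded domains of $\mathbb R^n$, $n\ge3$, *Calc. Var. PDE* 1 (1993).

[PQS] P. Poláčik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, *Duke Math. J.* 139 (2007).

[QS] P. Quittner, Ph. Souplet, A priori estimates and existence for elliptic systems via bootstrap in weighted Lebesgue spaces, *Arch. Ration. Mech. Anal.* 174 (2004).

[RS1] X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, *J. Math. Pures Appl.* 101 (2014).

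[RS2] X. Ros-Oton, J. Serra, The Pohozaev identity for the fractional Laplacian, *Arch. Ration. Mech. Anal.* 213 (2014).

[S1] Ph. Souplet, Optimal regularity conditions for elliptic problems via $L^p_\delta$-spaces, *Duke Math. J.* 127 (2005).

[S2] Ph. Souplet, Universal estimates and Liouville theorems for superlinear problems without scale invariance, *Discrete Contin. Dyn. Syst.* 43 (2023).

[Z] Z. Zhao, Green function for Schrödinger operator and conditioned Feynman–Kac gauge, *J. Math. Anal. Appl.* 116 (1986).
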